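\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\kb}{{\bar k}}
\newcommand{\xb}{{\bar x}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[The Fundamental Sequences]{The Fundamental Sequences of the Arithmetic Nori Fundamental Group}
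\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a geometrically connected, geometrically reduced, quasi-compact and quasi-separated scheme over a field $k$, with a geometric point $\xb$. L.~Zhang attached to these data an arithmetic fundamental group scheme $\pi^N(X/k,\xb)$, together with \'etale and local variants and two fundamental sequences. He gave a criterion for exactness in the middle and examples where it fails. We decide exactness in the middle for every $k$, every $X$ and all three variants: it holds only when the Nori-Galois group of $k$ is trivial or is the whole fundamental group. The reason is that over $\kb$ the Nori-Galois group is free and the fundamental group is a free product. For $\pi^N$ both sequences are exact on the left if $k$ is perfect or $X$ is affine or proper, but over every imperfect field there is a smooth surface for which neither is. For $X$ of finite type, the sequences for $\pi^N$ are short exact if and only if $k$ is algebraically closed or Nori's group of $X_\kb$ is trivial.
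\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}

Let $X$ be a geometrically connected, geometrically reduced, quasi-compact and quasi-separated scheme over a field $k$. Let $\xb\in X(\kb)$ and $\bar X=X\times_k\kb$. Grothendieck's exact sequence \cite[Expos\'e IX, 6.1]{SGA1}
$$1\to\pi_1^{\text{\'et}}(\bar X,\xb)\to\pi_1^{\text{\'et}}(X,\xb)\to\Gal(k^s/k)\to1$$
separates the \'etale fundamental group into a geometric part and an arithmetic part. Nori's group scheme \cite{Nori} also sees torsors under infinitesimal group schemes, but it needs a rational base point and has no arithmetic part.

L.~Zhang \cite{Zh} restored the arithmetic part by using the geometric base point $\xb$. His profinite $k$-group scheme $\pi^I(X/k,\xb)$ classifies torsors with a $\kb$-point over $\xb$. The structure group is any finite $k$-group scheme for $I=N$, an \'etale one for $I=E$, and a local one for $I=L$. He calls $\pi^N(k/k,\xb)$ the \textit{Nori-Galois group} of $k$. There are two fundamental sequences:
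\begin{gather}
1\to\pi^I(\bar X/k,\xb)\xrightarrow{\alpha}\pi^I(X/k,\xb)\xrightarrow{\beta}\pi^I(k/k,\xb)\to1,\label{s1}\\
1\to\pi^I(\bar X/\kb,\xb)\xrightarrow{\theta}\pi^I(X/k,\xb)_\kb\xrightarrow{\beta_\kb}\pi^I(k/k,\xb)_\kb\to1.\label{s2}
\end{gather}
Both are complexes and are exact on the right. The main theorem of \cite{Zh}, Theorem 0.5 there, says that \eqref{s1} is exact in the middle if and only if two conditions hold:
\begin{enumerate}[(i)]
\item the image of $\alpha$ is normal in every finite quotient of $\pi^I(X/k,\xb)$;
\item every pointed torsor over $X$ of the given class which is trivial over $\bar X$ comes from $\Spec k$.
\end{enumerate}
Zhang verifies each condition in several cases and gives a counterexample to each. The counterexample to (i) lives over a specially constructed field of invariants. On the left, he proves that $\theta$ is injective when $k$ is perfect, gives examples with $I=L$ where $\alpha$ is not injective, and leaves the case $I=E$ open \cite[Remark 3.3]{Zh}. Recently Kumar and Nair \cite{KN} obtained an exact sequence over perfect fields for a different group, allowing only structure groups with constant \'etale quotient.

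We keep Zhang's groups and decide when his conditions hold. Put
$$k^N=\kb,\qquad k^E=k^s,\qquad k^L=k^{\rm perf}.$$
The group $\pi^I(k/k,\xb)$ is trivial exactly when $k=k^I$.

\begin{thm}\label{A} (See \ref{normal}, \ref{descent}, \ref{middle}, \ref{second}). Let $k$ be any field and $I=N,E$ or $L$.
\begin{enumerate}[\rm(a)]
\item Condition {\rm(i)} holds if and only if $k=k^I$ or $\alpha$ is trivial.
\item Condition {\rm(ii)} holds if and only if $I=E$, or $k$ is perfect, or $H^0(X,\cO_X)=k$.
\item Each of \eqref{s1} and \eqref{s2} is exact in the middle if and only if $k=k^I$ or $\beta$ is an isomorphism.
\end{enumerate}
\end{thm}

For instance, if $k$ is perfect and not algebraically closed, then for $I=N$ normality fails for \textit{every} $X$ whose geometric fundamental group scheme is non-trivial.

This is explained by a structure theorem. Let $\varpi$ be the automorphism group scheme of $\xb$ in the Nori fundamental gerbe of $X/k$ of class $I$. It is a profinite $\kb$-group scheme, and it receives a base change map
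$$\kappa:\pi^I(\bar X/\kb,\xb)\longrightarrow\varpi,$$
which is an isomorphism if $k$ is perfect or $I=E$. When $\xb$ comes from a rational point and $I=N$, the group $\varpi$ is the base change to $\kb$ of Nori's original group.

\begin{thm}\label{B} (See \ref{free}, \ref{kernel}). Let $\fF$ be the free profinite $\kb$-group scheme on the pointed scheme $Z=\Spec(k^I\otimes_k\kb)$. Then
$$\pi^I(k/k,\xb)_\kb\cong\fF,\qquad\pi^I(X/k,\xb)_\kb\cong\varpi*\fF,$$
where $*$ is the coproduct of profinite $\kb$-group schemes. The kernel of $\beta_\kb$ is the free product of the conjugates $f^{-1}\varpi f$, indexed by the scheme $\fF$.
\end{thm}

The image of $\alpha$ only reaches the conjugates indexed by the generating scheme $Z$, and this is why it is too small. The same description controls the left end of the sequences.

\begin{thm}\label{C} (See \ref{left}, \ref{second}, \ref{inj}, \ref{surface}). Sequence \eqref{s2} is exact on the left if and only if $\kappa$ is injective. The same is true of \eqref{s1}, unless $I=L$ and $k\ne k^s$. In that case \eqref{s1} is exact on the left if and only if $\pi^L(\bar X/\kb,\xb)=1$. The map $\kappa$ is injective in each of the following cases:
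\begin{enumerate}[\rm(a)]
\item $I=E$, or $k$ is perfect;
\item $I=N$ and $\dim_kH^1(Y,\cO_Y)<\infty$ for all finite \'etale $Y\to X$, e.g.\ $X$ is affine or proper;
\item $I=L$ and every class in $H^1(X,\cO_X)$ is killed by a power of Frobenius, e.g.\ $X$ is affine.
\end{enumerate}
Over every imperfect field there is a smooth surface for which $\kappa$ is injective neither for $I=N$ nor for $I=L$.
\end{thm}

In particular the question left open for $\pi^E$ has a positive answer. For proper $X$ with a rational point, the assertions about $\kappa$ in (b) and (c) are due to Li and Tian \cite[Theorem 4.11]{LT1}, \cite[Proposition 3.2]{LT2}, who prove that $\kappa$ is then an isomorphism. Our surface shows that their theorem on $\pi^N$ fails without properness. We do not give a necessary and sufficient geometric condition for the injectivity of $\kappa$ over an imperfect field. No such condition is needed to decide short exactness.

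\begin{cor}\label{D} (See \ref{short}). Let $X$ be of finite type. If $\pi^I(\bar X/\kb,\xb)=1$, both sequences are short exact. Otherwise \eqref{s2} is short exact if and only if $k=k^I$, and \eqref{s1} is short exact if and only if $k=\kb$ (for $I=N,L$) or $k=k^s$ (for $I=E$).
\end{cor}

In the last section we show that in characteristic $0$ the weak section conjecture proposed in \cite{Zh} is equivalent to Grothendieck's.

The model for Theorem \ref{B} is the classical fact that the universal group of a connected groupoid is the free product of a vertex group and a free group \cite{Hi}. Groupoid schemes were brought into Nori's theory by Esnault and Hai \cite{EH}. The wreath product arguments go back to Kaloujnine and Krasner, and are used for torsors in \cite{Ga} and \cite{KN}. The main new difficulty is that wreath products and Weil restrictions along inseparable extensions are not finite.

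\section*{Notations and Conventions}
\begin{enumerate}[(i)]
\item The scheme $X$ and the point $\xb$ are as in the introduction. Group schemes are affine and subgroups are closed. For homomorphisms, \textit{injective} means closed immersion and \textit{surjective} means faithfully flat. A $k$-scheme is \textit{profinite} if it is the spectrum of an algebra which is integral over $k$.
\item A finite group scheme is \textit{of class} $N$, $E$, $L$ if it is arbitrary, \'etale, local. We fix $I$ and write
$$\pi=\pi^I(X/k,\xb),\quad\pi_0=\pi^I(k/k,\xb),\quad\pi'=\pi^I(\bar X/k,\xb),\quad\pi^g=\pi^I(\bar X/\kb,\xb).$$
Homomorphisms from one of these groups to a group $G$ of class $I$ correspond to isomorphism classes of pointed $G$-torsors \cite[Corollary 2.2]{Zh}.
\item In characteristic $p$, $W[F^r]$ is the kernel of the $r$-th relative Frobenius of $W$. It is finite and normal if $W$ is of finite type.
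\item For finite group schemes $G$ and $A$, we write $G^A$ for the group scheme of scheme morphisms $A\to G$. The group $A$ acts on it by $(a\phi)(b)=\phi(ba)$.
\item For a morphism $T\to W$ from an affine $k$-scheme to a $k$-group scheme, $\langle T\rangle$ is the smallest subgroup through which it factors. Its ideal is the intersection of the kernels of the maps $\cO(W)\to\cO(T^n)$ given by the words $t_1^{\pm1}\cdots t_n^{\pm1}$. So it commutes with extension of scalars to any $k$-algebra, and it is geometrically reduced if $T$ is.
\end{enumerate}

\section{The Fundamental Groupoid}

\subsection{Finite Subgroup Schemes}

\begin{lem}\label{locfin} Let $W$ be one of the following:
\begin{itemize}
\item $\Res_{l/k}G$, with $l/k$ a finite extension and $G$ a finite $l$-group scheme;
\item $G^A\rtimes A$, with $G$ and $A$ finite $k$-group schemes;
\item a unipotent $k$-group scheme of finite type, in characteristic $p$.
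\end{itemize}
Then every morphism from a profinite $k$-scheme $T$ to $W$ factors through a finite subgroup.
\end{lem}
\begin{proof}
In characteristic $0$ the group $W$ is finite, so assume the characteristic is $p$. Replacing $T$ by its scheme-theoretic image, we may take $T$ finite. We must show that $\langle T\rangle$ is finite, and this can be checked over $\kb$.

The group $W(\kb)$ has a nilpotent subgroup of finite index and finite exponent. In the first two cases, embed $G$ in $\GL_n$ and take the matrices congruent to $1$ modulo the nilradical of $l\otimes_k\kb$ or of $\cO(A_\kb)$. Hence $T(\kb)$ generates a finite group $D$. For large $r$, the scheme $T_\kb$ lies in the finite subgroup $W_\kb[F^r]\cdot D$.
\end{proof}

Put $\Sigma_{n,r}=\GL_n[F^r]\rtimes S_n\subset\GL_n$ in characteristic $p$, and $\Sigma_{n,r}=S_n$ in characteristic $0$. These groups are defined over the prime field.

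\begin{lem}\label{container} Every finite $\kb$-group scheme $G$ embeds in some $\Sigma_{n,r}$. It embeds in some $S_n$ if it is \'etale, and in some $\GL_n[F^r]$ if it is local and the characteristic is $p$.
\end{lem}
\begin{proof}
We have $G=G^0\rtimes G(\kb)$, so the regular representation has a basis permuted by $G(\kb)$. In this basis $G^0$ maps into a Frobenius kernel.
\end{proof}

A $G$-torsor over $\bar X$ is the same thing as a $G_\kb$-torsor. So there is a homomorphism $\chi:\pi^g\to\pi'_\kb$ inducing bijections
\begin{equation}\label{adj}
\Hom_k(\pi',G)=\Hom_\kb(\pi^g,G_\kb)
\end{equation}
for all $k$-groups $G$ of class $I$. By definition $\theta=\alpha_\kb\circ\chi$.

\begin{lem}\label{chi} The map $\chi$ is injective. The only $k$-subgroup $H\subseteq\pi'$ with $\im\chi\subseteq H_\kb$ is $\pi'$ itself.
\end{lem}
\begin{proof}
By \ref{container}, every finite quotient of $\pi^g$ embeds in some $G_\kb$ with $G$ of class $I$ over $k$. So \eqref{adj} gives the injectivity. If $\im\chi\subseteq H_\kb$, then \eqref{adj} gives in the limit a homomorphism $\pi'\to H$ whose composite with the inclusion is the identity.
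\end{proof}

\subsection{The Groupoid}

We use the following existence theorem \cite[Theorem 5.7]{BV}, \cite[\S4 and Theorem 7.1]{TZ}. There is a morphism $X\to\Pi$, with $\Pi$ a cofiltered limit of finite $k$-gerbes of class $I$, such that pull-back is an equivalence from $G$-torsors over $\Pi$ to $G$-torsors over $X$ for every $k$-group $G$ of class $I$. For $X=\Spec k$ one has $\Pi=\Spec k$.

Put $U=\Spec k^I$. The image of $\xb$ in $\Pi(\kb)$ comes from a point $\xi:U\to\Pi$. For $I=E$ this is the topological invariance of the \'etale site. For $I=L$ it holds because a pro-local gerbe over a perfect field has exactly one rational point, up to a unique isomorphism \cite[\S2]{RTZ}. Also, for a torsor under a group of class $I$, the $k^I$-points and the $\kb$-points of its fibre at $\xi$ are the same.

Let $R=U\times_\Pi U$. It is a groupoid over $U$, whose points are the arrows $\xi(u')\to\xi(u)$, and it is a profinite $k$-scheme. A morphism $c$ from $R$ to a group scheme is \textit{multiplicative} if $c(rr')=c(r)c(r')$ for composable $r,r'$.

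\begin{prop}\label{univ} There is a multiplicative morphism $c:R\to\pi$ with the following property. For every finite $\kb$-group scheme $G$, composition with $c_\kb$ is a bijection from $\Hom_\kb(\pi_\kb,G)$ to the set of multiplicative morphisms $R_\kb\to G$.
\end{prop}
\begin{proof}
We first work over $k$. Let $H$ be a $k$-group of class $I$. Pointed $H$-torsors over $X$ are $H$-torsors over $\Pi$ trivialized along the fpqc covering $\xi$. By descent these are the multiplicative morphisms $R\to H$. This defines $c$, and identifies $\Hom_k(\pi,H)$ with the set of such morphisms.

The identification holds for every finite $H$, because morphisms of both kinds factor through a subgroup of class $I$. For $\pi$ this is clear. For $R$, note that $R$ is geometrically reduced if $I=E$, and is connected if $I=L$, while identity arrows go to $1$.

Now $G$, and any morphism to $G$ from $\pi_\kb$ or $R_\kb$, is defined over a finite extension $l/k$. So it suffices to prove the bijection over $l$ for a finite $l$-group $G$. Homomorphisms $\pi_l\to G$ are homomorphisms $\pi\to\Res_{l/k}G$, and likewise for multiplicative morphisms. By \ref{locfin} all of these factor through finite subgroups $H\subseteq\Res_{l/k}G$, and for each such $H$ we already have a bijection.
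\end{proof}

\subsection{Comparison of the Geometric Fundamental Groups}

Let $\cA\subseteq R$ be the automorphism group scheme of $\xi$. It is a $k^I$-group scheme, and $\varpi=\cA\times_{k^I}\kb$. We have $\Pi_\kb=B\varpi$, so the morphism $\bar X\to\Pi_\kb$ is a pointed $\varpi$-torsor. This defines $\kappa:\pi^g\to\varpi$.

The next lemma is the usual separable base change, cf.\ \cite[Chapter II, Proposition 5]{Nori} and \cite[\S6]{BV}.

\begin{lem}\label{sep} Let $H$ be a $k^s$-group of class $I$. Every homomorphism $\pi^g\to H_\kb$ defined by an $H$-torsor over $X_{k^s}$ factors through $\kappa$. The map $\kappa$ is an isomorphism on maximal pro-\'etale quotients. It is an isomorphism if $k$ is perfect or $I=E$.
\end{lem}
\begin{proof}
Let $l/k$ be finite separable and $H$ an $l$-group of class $I$. Then $\Res_{l/k}H$ is of class $I$, and its torsors over $X$ or $\Pi$ are the $H$-torsors over $X_l$ or $\Pi_l$. So $X_l$ and $\Pi_l$ have the same $H$-torsors. Since $X$ is quasi-compact and quasi-separated, this passes to the limit $l=k^s$. The first assertion follows, and so does the last one for perfect $k$. Torsors under constant groups do not change from $k^s$ to $\kb$, which gives the rest.
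\end{proof}

\section{The Structure of $\pi^I(X/k,\xb)$}

\subsection{The Free Product}

Let $Z=U_\kb=\Spec(k^I\otimes_k\kb)$, pointed by the multiplication map $z\in Z(\kb)$. It equals $\Spec\kb$ if and only if $k=k^I$.

In characteristic $p$ fix a $p$-basis of $k$. The field $k^I$ is a filtered union of fields
$$l=l_0(a_1^{1/q},\dots,a_m^{1/q}),$$
with $l_0/k$ finite separable, $q$ a power of $p$, and the $a_j$ in the $p$-basis. Here $l_0=k$ if $I=L$, and $m=0$ if $I=E$ or $k$ is perfect. So $Z$ is the limit of the schemes $Z_l=\Spec(l\otimes_k\kb)$. With $d=[l_0:k]$ and $u_j=a_j^{1/q}\otimes1-1\otimes a_j^{1/q}$, we have
\begin{equation}\label{Zl}
Z_l=\coprod_{i=1}^d\Spec\kb[u_1,\dots,u_m]/(u_1^q,\dots,u_m^q)\cong\Z/d\Z\times\alpha_q^m
\end{equation}
as pointed schemes.

\begin{lem}\label{trivial} Every torsor $T$ over $Z$ under a profinite $\kb$-group scheme $G$ is trivial.
\end{lem}
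\begin{proof}
Suppose first that $G$ is finite. Then $T$ is defined over some $Z_l$, and we work on one component $\Spec B$ of \eqref{Zl}. There $T/G^0$ is trivial, so we may assume $G$ local, and then that $m>0$. Embed $G$ in $\GL_n$. Our torsor is the fibre of $\GL_n\to\GL_n/G$ over a $B$-point. This point lifts to $\kb[[u_1,\dots,u_m]]$, because $\GL_n/G$ is smooth.

Over the perfection of this power series ring, a torsor under a local group has a section, being a finite universal homeomorphism. The $u_j$ have compatible nilpotent $p$-power roots in $\cO(Z)$. So the map from $\kb[[u_1,\dots,u_m]]$ to the corresponding factor of $\cO(Z)$ extends to the perfection. Hence $T$ is trivial.

In general, consider the pairs $(D,s)$ with $D\subseteq G$ normal and $s$ a section of $T/D$. Along a chain we have $T/\bigcap D_i=\varprojlim T/D_i$. By Zorn's lemma there is a pair which cannot be lifted to a smaller $D$. If $D\neq1$, choose a finite quotient of $G$ whose kernel $D'$ does not contain $D$. The fibre of $T/(D\cap D')\to T/D$ over $s$ is a torsor under a finite group, so $s$ lifts. This contradiction shows that $D=1$.
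\end{proof}

\begin{thm}\label{free} There are a homomorphism $\iota:\varpi\to\pi_\kb$ and a pointed morphism $t:Z\to\pi_\kb$ such that, for every finite $\kb$-group scheme $G$, composition gives a bijection
$$\Hom(\pi_\kb,G)\xrightarrow{\ \sim\ }\Hom(\varpi,G)\times\{\text{morphisms }Z\to G\text{ with }z\mapsto1\}.$$
In other words $\pi_\kb=\varpi*\fF$, where $\fF=(\pi_0)_\kb$ is free on $(Z,z)$. The map $\iota$ is injective, $\theta=\iota\circ\kappa$, and $\beta_\kb$ is the projection $\varpi*\fF\to\fF$.
\end{thm}
\begin{proof}
The arrows $\xi(y)\to\xi(z)$, for $y$ a point of $Z$, form a $\varpi$-torsor over $Z$. By \ref{trivial} it has a section $y\mapsto\tau_y$, which we normalize so that $\tau_z=1$. This gives an isomorphism
$$Z\times\varpi\times Z\xrightarrow{\ \sim\ }R_\kb,\qquad(y,g,y')\mapsto\tau_y^{-1}g\,\tau_{y'}.$$
So the multiplicative morphisms $R_\kb\to G$ are exactly the maps
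$$(y,g,y')\mapsto s(y)^{-1}\psi(g)s(y'),$$
with $\psi$ a homomorphism and $s$ a pointed morphism, both uniquely determined. Take $\iota=c_\kb|_\varpi$ and $t(y)=c_\kb(\tau_y)$, and apply \ref{univ}.

For $X=\Spec k$ we have $\varpi=1$, which gives $(\pi_0)_\kb=\fF$. The map $\beta$ is induced by $R\to U\times U$, so $\beta_\kb$ kills $\varpi$ and is compatible with $t$. Sending $Z$ to $1$ defines a retraction of $\iota$. Finally, the torsor over $\Pi$ given by $\phi:\pi\to H$ becomes, over $\Pi_\kb=B\varpi$, the one given by $\phi_\kb\circ\iota$. Pulling it back to $\bar X$ shows that $\theta=\iota\circ\kappa$.
\end{proof}

From now on we regard $\varpi$ and $\fF$ as subgroups of $\pi_\kb$.

\begin{cor} If $k$ is perfect, the Nori-Galois group $\pi^N(k/k,\xb)$ is pro-\'etale, and its group of $\kb$-points is the free profinite group on the pointed profinite space $(\Gal(\kb/k),1)$. It is commutative if and only if $[\kb:k]\le2$.
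\end{cor}
\begin{proof}
Here $Z$ is the profinite set $\Gal(\kb/k)$. If it has at most two points, then $\fF$ is trivial or $\widehat\Z$. Otherwise $Z$ has a pointed map to $S_3$ whose image generates.
\end{proof}

For $k=\mathbb R$ this agrees with \cite[Theorem 0.1]{Zh}.

\subsection{The Kernel}

Let $\cK=\ker\beta_\kb$, and define $j:\varpi\times\fF\to\cK$ by $j(g,f)=f^{-1}gf$.

\begin{thm}\label{kernel} The morphism $j$ generates $\cK$. For every finite $\kb$-group scheme $G$, composition with $j$ is a bijection from $\Hom(\cK,G)$ to the set of morphisms $\psi:\varpi\times\fF\to G$ which are homomorphisms in the first variable.
\end{thm}
\begin{proof}
The subgroup generated by $j$ contains $\varpi$ and is normalized by $\fF$. So it is normal in $\varpi*\fF$, and it is the normal closure of $\varpi$, which is $\cK$. This also proves injectivity.

A morphism $\psi$ as in the statement factors through $\varpi\times A$ for a finite quotient $A$ of $\fF$. Define $\varpi\to G^A$ by $g\mapsto\phi_g$, where $\phi_g(b)=\psi(g,b^{-1})$. This homomorphism and $\fF\to A$ land in a common finite subgroup of $G^A\rtimes A$, by \ref{locfin}. So they define $\varpi*\fF\to G^A\rtimes A$, and this sends $\cK$ into $G^A$. Evaluation at $1\in A$ gives a homomorphism $\cK\to G$. It sends $f^{-1}gf$ to $\phi_g(f^{-1})=\psi(g,f)$.
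\end{proof}

\section{The First Fundamental Sequence}

Regard $\cA$ as a $k$-scheme, and let $J\subseteq\pi$ be the subgroup generated by $c|_\cA$. The map $(g,y)\mapsto\tau_y^{-1}g\tau_y$ identifies $\varpi\times Z$ with $\cA\times_k\kb$. Hence $J_\kb$ is generated by
$$\varpi\times Z\to\pi_\kb,\qquad(g,y)\mapsto t(y)^{-1}g\,t(y).$$
Since $\im\theta\subseteq\varpi\subseteq J_\kb$, Lemma \ref{chi} applied to $\alpha^{-1}(J)$ gives
\begin{equation}\label{J}
\im\alpha\subseteq J.
\end{equation}

\subsection{Exactness in the Middle}

\begin{lem}\label{key} Suppose that $k\ne k^I$. If $D\subseteq\varpi$ is a non-trivial subgroup, then its normal closure $D^\sharp$ in $\pi_\kb$ is not contained in $J_\kb$.
\end{lem}
\begin{proof}
Choose a finite quotient $\rho:\varpi\to G$ with $\rho(D)\ne1$. As $Z\neq\Spec\kb$, it is disconnected or non-reduced.

\textit{First suppose that $Z=Z_0\sqcup Z_1$, with $z\in Z_0$ and $Z_1\neq\emptyset$.} Let $\sigma$ generate $\Z/3\Z$, and let $G_0$ be one of the three factors of $G^{\Z/3\Z}$. By \ref{free} we define $\pi_\kb\to G^{\Z/3\Z}\rtimes\Z/3\Z$ by sending $\varpi$ to $G_0$ through $\rho$, $Z_0$ to $1$ and $Z_1$ to $\sigma$. Then $J_\kb$ maps into $G_0\times\sigma^{-1}G_0\sigma$. But the image of $D^\sharp$ contains $\sigma\rho(D)\sigma^{-1}$, which is a non-trivial subgroup of the third factor.

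\textit{Now suppose that $\cO(Z)$ contains a nilpotent $\epsilon\ne0$.} The characteristic is then $p$. Choose a representation $V_1$ of $G$ and a vector $v\in V_1$ not fixed by $D$. Let $V=V_1\oplus\kb e_1\oplus\kb e_2$, with $G$ fixing $e_1$ and $e_2$. Define $\nu\in\operatorname{End}(V)$ by
$$\nu e_2=e_1,\qquad\nu e_1=v,\qquad\nu V_1=0.$$
The pointed morphism $1+\epsilon\nu:Z\to\GL(V)$ lands in some $\GL(V)[F^r]$. The product of this Frobenius kernel with the image of $G$ is a finite group. So by \ref{free}, $V$ is a representation of $\pi_\kb$ on which $t$ acts as $1+\epsilon\nu$.

The vector $te_2=e_2+\epsilon e_1$ is fixed by $\varpi$. Hence $e_2$ is fixed by $J_\kb$. If $D^\sharp\subseteq J_\kb$, then $e_2\in V^{D^\sharp}$. This subspace is stable under $\pi_\kb$, hence under $1+\epsilon\nu$, hence under $\nu$. So it contains $\nu^2e_2=v$, a contradiction.
\end{proof}

\begin{thm}\label{normal} The image of $\alpha$ is normal in $\pi$, that is, condition {\rm(i)} holds, if and only if $k=k^I$ or $\alpha$ is trivial.
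\end{thm}
\begin{proof}
If $k=k^I$, then $k$ is perfect or $I=E$. By \ref{sep} and \ref{free}, $\theta$ is an isomorphism, so $\alpha$ is surjective. If $\alpha$ is trivial there is nothing to prove.

Conversely, suppose that $k\ne k^I$ and that $\im\alpha$ is normal. By \eqref{J} the normal closure of $\im\theta$ lies in $J_\kb$. So $\theta$ is trivial by \ref{key}, and then $\alpha$ is trivial by \ref{chi}.
\end{proof}

The next proposition sharpens \cite[Example 3.5 and Proposition 3.6]{Zh}, and reuses the ideas of both.

\begin{prop}\label{descent} Condition {\rm(ii)} holds if and only if $I=E$, or $k$ is perfect, or $H^0(X,\cO_X)=k$.
\end{prop}
\begin{proof}
Condition (ii) says that every homomorphism from $\pi$ to a finite group which kills $\im\alpha$ also kills $\ker\beta$. If $I=E$ or $k$ is perfect, then $\im\theta=\varpi$. Its normal closure is $\cK$, so (ii) holds.

Suppose that $H^0(X,\cO_X)=k$, and let $P$ be a $G$-torsor which is trivial over $\bar X$. Put $Q=\Spec H^0(P,\cO_P)$. By flat base change, $Q$ is a $G$-torsor over $k$ and $P\to X\times_kQ$ is an isomorphism. We point $Q$ by the image of the base point of $P$.

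In the remaining case, choose $a\in k\setminus k^p$ and $f\in H^0(X,\cO_X)\setminus k$. The $\alpha_p$-torsor $T^p=af^p$ is trivial over $\bar X$. If it came from $k$, we would have $af^p=b+h^p$ with $b\in k$ and $h\in H^0(X,\cO_X)$. Since $\bar X$ is reduced,
$$f\otimes a^{1/p}=1\otimes b^{1/p}+h\otimes1\qquad\text{in }H^0(X,\cO_X)\otimes_k\kb.$$
Apply a $k$-linear form $\lambda$ with $\lambda(1)=0$ and $\lambda(f)=1$ to the first factor. We get $a^{1/p}=\lambda(h)\in k$, a contradiction.
\end{proof}

\begin{thm}\label{middle} Sequence \eqref{s1} is exact in the middle if and only if $k=k^I$ or $\beta$ is an isomorphism. The map $\beta$ is an isomorphism if and only if $\varpi=1$.
\end{thm}
\begin{proof}
The last assertion follows from \ref{free}. If $k=k^I$, then $\alpha$ is surjective and $\pi_0=1$. If $\beta$ is an isomorphism, exactness is clear. Conversely, if $\ker\beta=\im\alpha$, then $\cK\subseteq J_\kb$ by \eqref{J}. Since $\cK$ is the normal closure of $\varpi$, Lemma \ref{key} gives $k=k^I$ or $\varpi=1$.
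\end{proof}

\subsection{Exactness on the Left}

To prove that $\alpha$ is injective, we extend homomorphisms from $\pi^g$ to $\varpi$, and then to $J$. We begin with the second step.

\begin{lem}\label{extJ} Let $G$ be a finite $k$-group scheme and $\psi:\cA\to G_{k^I}$ a homomorphism, regarded as a $k$-morphism $\cA\to G$. Then $\psi$ is the composite of $c|_\cA$ with a homomorphism $J\to G$.
\end{lem}
\begin{proof}
Extending scalars from $k$ to $\kb$ turns $\psi$ into a morphism $\psi_1:\varpi\times Z\to G_\kb$ which is a homomorphism in the first variable. It factors through some $\varpi\times Z_l$. By \eqref{Zl}, $Z_l$ has a group structure with neutral element $z$. So $Z\to Z_l$ extends to a homomorphism $\fF\to Z_l$, and $\psi_1$ extends to $\varpi\times\fF$. By \ref{kernel} there is a homomorphism $\Psi:\cK\to G_\kb$ with
$$\Psi\bigl(t(y)^{-1}g\,t(y)\bigr)=\psi_1(g,y).$$

Let $J'\subseteq J\times G$ be generated by $(c|_\cA,\psi)$. Then $J'\to J$ is surjective, and $J'_\kb$ lies in the graph of $\Psi|_{J_\kb}$. So $J'$ is the graph of the required homomorphism.
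\end{proof}

\begin{lem}\label{extvarpi} Assume that the characteristic is $p$, that $I=N$ or $L$, and that $\kappa$ is injective. Let $G$ be a $k$-group of class $I$ and $\rho:\pi^g\to G_\kb$ a homomorphism. Then there are a $k$-group $G^+$ of class $I$ and a homomorphism $\psi:\varpi\to G^+_\kb$ with the following property: $\psi\circ\kappa$ lands in $G'_\kb$ for a subgroup $G'\subseteq G^+$, and $\rho$ is its composite with a $k$-homomorphism $G'\to G$.
\end{lem}
\begin{proof}
Choose a finite quotient $M$ of $\varpi$ such that $\rho$ factors through the image $M_1\subseteq M$ of $\pi^g$. By \ref{container}, $M_1$ embeds in $H_\kb$ for a $k$-group $H$ of class $I$. Put $G'=G\times H$. We get an embedding $M_1\subseteq G'_\kb$ whose first component induces $\rho$.

A finite-dimensional Hopf algebra is free over every Hopf subalgebra \cite{NZ}. Apply this to the duals of the coordinate rings, and put $V=\cO(G')$. We obtain isomorphisms of $M_1$-modules $V_\kb\cong\cO(M_1)^d$ and $\cO(M)\cong\cO(M_1)^e$ for some $d,e$. Hence $V_\kb^e\cong\cO(M)^d$, and the representation of $M_1$ on $V^e_\kb$ extends to $M$.

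By \ref{sep} we have $M=M^0M_1$. So for large $r$ the extended representation lands in $G^+_\kb$, where
$$G^+=\GL(V^e)[F^r]\cdot G'.$$
This $k$-group is finite, and it is local if $G'$ is.
\end{proof}

\begin{thm}\label{left} If $I=L$ and $k\ne k^s$, then $\alpha$ is injective if and only if $\pi^g=1$. In all other cases $\alpha$ is injective if and only if $\kappa$ is injective.
\end{thm}
\begin{proof}
If $\alpha$ is injective, so is $\theta=\alpha_\kb\circ\chi$ by \ref{chi}, and hence so is $\kappa$.

\textit{Assume that $\kappa$ is injective, and that $I\neq L$ or $k=k^s$.} Then $I=E$ or $k^I=\kb$. Let $\phi:\pi'\to G$ be a homomorphism to a group of class $I$, and put $\rho=\phi_\kb\circ\chi$. We show that $\phi$ kills $\ker\alpha$.

Take $G'\subseteq G^+$ and $\psi$ as in \ref{extvarpi}. If $I=E$ or the characteristic is $0$, simply take $G^+=G'=G$ and $\psi=\rho\circ\kappa^{-1}$. The map $\psi$ comes from a homomorphism $\cA\to G^+_{k^I}$: either $k^I=\kb$, or both groups are pro-\'etale and $k^I=k^s$. So \ref{extJ} and \eqref{J} give a homomorphism
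$$\phi^+:\pi'\xrightarrow{\ \alpha\ }J\longrightarrow G^+\qquad\text{with}\qquad\phi^+_\kb\circ\chi=\psi\circ\kappa.$$
By \eqref{adj}, $\phi^+$ lands in $G'$ and its composite with $G'\to G$ is $\phi$. Hence $\phi$ kills $\ker\alpha$.

\textit{Now assume that $I=L$ and $k\ne k^s$.} If $\pi^g=1$, then $\pi'=1$ by \ref{chi}. Suppose instead that $\pi^g\neq1$ and that $\alpha$ is injective.

A torsor $P$ over $X$ under a local group $G$ has a unique $\kb$-point over $\xb$. So the image of $\pi^g$ in $G_\kb$ is the smallest subgroup to which $P_\kb$ reduces, with no reference to base points. This subgroup is stable under $\Aut(\kb/k)$. Hence $\im\theta$ is stable, and by the injectivity of $\alpha$ so is $\im\chi$. By \eqref{adj}, every homomorphism $\pi^g\to H_\kb$ with $H$ local over $k$ then has stable image.

By \ref{container} there is a non-trivial homomorphism $\pi^g\to G_\kb$ with $G$ local over $k$. Take a finite separable extension $l\ne k$ and $H=\Res_{l/k}G_l$. Then $H_\kb$ is a product of $[l:k]$ copies of $G_\kb$, which are permuted transitively by $\Aut(\kb/k)$. Mapping $\pi^g$ into one copy gives a contradiction.
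\end{proof}

\section{The Second Fundamental Sequence}

\subsection{The General Case}

\begin{thm}\label{second} Sequence \eqref{s2} is exact in the middle if and only if $k=k^I$ or $\beta$ is an isomorphism. It is exact on the left if and only if $\kappa$ is injective.
\end{thm}
\begin{proof}
The second assertion follows from $\theta=\iota\circ\kappa$. If $k=k^I$, then $\theta$ is an isomorphism and $\pi_0=1$. If $\beta$ is an isomorphism, exactness in the middle is clear. Conversely, $\im\theta\subseteq(\im\alpha)_\kb\subseteq\cK$. So if \eqref{s2} is exact in the middle then so is \eqref{s1}, and \ref{middle} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]\phantomsection\refstepcounter{thm}\label{short}
\textbf{(\thethm)} Suppose that $\pi^g=1$. Then $\pi'=1$, and we must show that $\beta$ is injective. By \ref{descent} it suffices to prove that $H^0(X,\cO_X)=k$ when $k$ is imperfect and $I\ne E$. The $\alpha_p$-torsors $T^p=f$ over $\bar X$ are trivial, so every function $f$ on $\bar X$ is a $p^n$-th power for all $n$. At a closed point $y$ we get $f-f(y)\in\bigcap_n\mathfrak m_y^n=0$. So $f$ is locally constant, hence constant.

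Suppose that $\pi^g\ne1$. If either sequence is short exact, then $\theta$ is injective, so $\varpi\neq1$. By \ref{middle} and \ref{second} this forces $k=k^I$. When $k=k^I$, the map $\theta$ is an isomorphism and both sequences are exact in the middle. By \ref{left}, $\alpha$ is then injective unless $I=L$ and $k\ne k^s$.
\end{proof}

\subsection{The Imperfect Case}

It remains to study $\kappa$ when $k$ is imperfect and $I=N$ or $L$. The next lemma is a variant of a result of Tonini and Zhang on virtually unipotent gerbes, reported in \cite{BV2}.

\begin{lem}\label{unip} Let $Y$ be a scheme over a field $K$ of characteristic $p$. Let $W$ be a $K$-group scheme with a finite central filtration whose quotients are isomorphic to $\Ga$. If $\dim_KH^1(Y,\cO_Y)<\infty$, then every $W$-torsor over $Y$ reduces to a finite subgroup. If every class in $H^1(Y,\cO_Y)$ is killed by a power of Frobenius, then every $W$-torsor reduces to a local subgroup.
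\end{lem}
\begin{proof}
Let $W=\Ga$, and let $\eta\in H^1(Y,\cO_Y)$ be the class of the torsor. In the first case $\eta,F\eta,F^2\eta,\dots$ are linearly dependent, so a non-zero additive polynomial kills $\eta$. In the second case a power of Frobenius does. The torsor reduces to the kernel of this polynomial.

In general let $C\cong\Ga$ be the first step of the filtration. By induction the torsor reduces to a subgroup $W_1\supseteq C$ with $W_1/C$ finite (resp.\ local). The $\Ga$-torsor $W_1\to W_1/C$ has a section through $1$, since its base is affine. By \ref{locfin} this section lies in a finite subgroup $H\subseteq W_1$. In the local case we may take for $H$ a Frobenius kernel.

Then $W_1=CH$. As $C$ is central, $H$ is normal in $W_1$, and $W_1/H\cong C/(C\cap H)\cong\Ga$. Apply the case of $\Ga$ and take the inverse image in $W_1$.
\end{proof}

\begin{prop}\label{inj} The map $\kappa$ is injective in the cases {\rm(a), (b), (c)} of Theorem \ref{C}.
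\end{prop}
\begin{proof}
Case (a) is \ref{sep}, so assume that the characteristic is $p$. We treat (b). For (c), replace $S_n$ by the trivial group throughout, and use the second part of \ref{unip}.

Put $K=k^s$. By \ref{container} it suffices to show that every $\rho:\pi^g\to\Sigma_{n,r}$ kills $\ker\kappa$. The corresponding torsor descends to a torsor $P$ over $X_l$, with $l/K$ finite and purely inseparable. The quotient $P/\GL_n[F^r]$ is $Y_l$ for an $S_n$-torsor $Y\to X_K$. Since $Y$ is defined over a finite separable extension of $k$, it satisfies the hypothesis of \ref{unip}.

Choose $s$ with $l^{p^s}\subseteq K$, and put $m=r+s$. Let $P^+\to Y_l$ be the $\GL_n[F^m]$-torsor induced by the $\GL_n[F^r]$-torsor $P\to Y_l$.

\textit{Step 1: the Weil restriction of $P^+$ to $Y$ is a torsor under $\mathcal H=\Res_{l/K}(\GL_n[F^m])$.} We only need to find sections fppf-locally on $Y$. Zariski-locally on $Y$, the torsor $P$ is the fibre of $F^r:\GL_n\to\GL_n$ over a matrix $h\in\GL_n(\cO_{Y_l})$. Then $P^+$ is the fibre of $F^m$ over $F^s(h)$, and this matrix has entries in $\cO_Y$. So $P^+$ is locally the base change of a torsor over $Y$, which provides the sections.

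\textit{Step 2: this $\mathcal H$-torsor reduces to a finite subgroup.} The group $\mathcal G=\Res_{l/K}\GL_n$ is smooth. Its $m$-th Frobenius twist is $\Res_{B/K}\GL_n$, where $B=l\otimes_{K,F^m}K$ is a finite local $K$-algebra with residue field $K$. The composite
$$\mathcal G\xrightarrow{\ F^m\ }\Res_{B/K}\GL_n\longrightarrow\GL_n$$
raises matrix entries to the $p^m$-th power, so its kernel is $\mathcal H$. Therefore $\mathcal H/\mathcal G[F^m]$ is the group of matrices congruent to $1$ modulo the maximal ideal of $B$. The powers of this ideal give a central filtration by vector groups, so \ref{unip} applies to this quotient.

Taking the inverse image, we obtain a finite subgroup $H\subseteq\mathcal H$ and a reduction to an $H$-torsor $Q\to Y$. The adjunction map $H_l\to\GL_n[F^m]$ carries $Q_l$ to $P^+$.

\textit{Step 3: passage from $Y$ to $X_K$.} Let $\Ind Q$ be the scheme of families $(y,(q_\sigma)_{\sigma\in S_n})$, with $y$ a point of $Y$ and $q_\sigma$ a point of $Q$ over $y\sigma$. It is a torsor over $X_K$ under the finite group $H^{S_n}\rtimes S_n$. The construction is functorial, so $(\Ind Q)_l$ induces $\Ind P^+$.

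The map $q\mapsto(\bar q,(q\sigma)_\sigma)$, where $\bar q$ is the image of $q$ in $Y_l$, gives a morphism $P\to\Ind P\to\Ind P^+$. It is equivariant for an embedding
$$e:\Sigma_{n,r}\hookrightarrow\GL_n[F^m]^{S_n}\rtimes S_n.$$
So $e\circ\rho$ is conjugate to a homomorphism which factors through the one defined by $\Ind Q$. By \ref{sep} the latter kills $\ker\kappa$, and hence so does $\rho$.
\end{proof}

\begin{ex}\label{surface}
Let $k$ be any imperfect field and $a\in k\setminus k^p$. Put
$$S=\Spec k[x,y,w]/(xy-w^p+a),\qquad X=S\setminus\{s\},$$
where $s$ is the closed point $x=y=0$. The surface $X$ is smooth and geometrically connected. The surface $S$ is regular, since the maximal ideal at $s$ is generated by $x$ and $y$. We claim that $\kappa$ is not injective, for $I=N$ and for $I=L$.

Every torsor $P_1\to X$ under a finite $k$-group $G$ extends to $S$, by the purity argument of \cite{MB}. Indeed, the direct image $\mathcal B$ of $\cO_{P_1}$ on $S$ is reflexive, hence locally free. The torsor map $\mathcal B\otimes\mathcal B\to\mathcal B\otimes_k\cO(G)$ is an isomorphism away from $s$, so its determinant is a unit.

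On the other hand $\bar S=\Spec\kb[u^p,v^p,uv]$, with $x=u^p$, $y=v^p$ and $w-a^{1/p}=uv$. This is the normal surface $\mathbb A^2/\mu_p$, for the action with weights $(1,-1)$. So $P=\mathbb A^2\setminus\{0\}$ is a $\mu_p$-torsor over $\bar X$. It does not extend to $\bar S$. An extension would be $\Spec H^0(P,\cO_P)=\mathbb A^2$ by normality, and there the origin is a fixed point.

Suppose that $\kappa$, and hence $\theta$, is injective. Then $P$ is induced from a reduction of $(P_1)_\kb$ to a subgroup $D\subseteq G_\kb$, for some $G$-torsor $P_1$ over $X$. Extend $P_1$ to a torsor $\widetilde P_1$ over $S$. The reduction is a section over $\bar X$ of the finite $\bar S$-scheme $(\widetilde P_1)_\kb/D$. It extends to $\bar S$, because $H^0(\bar X,\cO)=H^0(\bar S,\cO)$. Then $P$ extends to $\bar S$, a contradiction.

By \ref{left} and \ref{second}, neither fundamental sequence of $X$ is exact on the left.
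\end{ex}

\section{Further Remarks}

The difference between (b) and (c) in Theorem \ref{C} is real. Li and Tian \cite[Example 4.13]{LT1} give an elliptic curve over $\mathbb F_2(t)$ whose local fundamental group scheme is trivial, but becomes non-trivial after an inseparable extension. For this curve and $I=L$, our results show that both sequences are exact in the middle and neither is exact on the left.

We end with the section conjecture. In \cite[\S5]{Zh}, a section of $\beta$ for $I=N$ is shown to induce a section of $\pi_1^{\text{\'et}}(X,\xb)\to\Gal(k^s/k)$, by passing to pro-constant quotients. Conjecture 5.4 there predicts that, for a smooth proper curve of genus at least $2$ over a finitely generated extension of $\mathbb Q$, all sections obtained in this way come from rational points. It is proposed as a possibly weaker form of Grothendieck's section conjecture.

\begin{prop} If $k$ has characteristic $0$, every continuous section $s$ of $\pi_1^{\text{\rm\'et}}(X,\xb)\to\Gal(\kb/k)$ is induced by a section of $\beta:\pi^N(X/k,\xb)\to\pi^N(k/k,\xb)$. Hence \cite[Conjecture 5.4]{Zh} is equivalent to Grothendieck's section conjecture.
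\end{prop}
\begin{proof}
Every finite $k$-group scheme $G$ is \'etale. So $\Hom(\pi,G)$ is the set of continuous $1$-cocycles of $\pi_1^{\text{\'et}}(X,\xb)$ with values in $G(\kb)$, and $\Hom(\pi_0,G)$ is the corresponding set for $\Gal(\kb/k)$. Restriction along $s$ gives a map $\Hom(\pi,G)\to\Hom(\pi_0,G)$. It is natural in $G$ and is left inverse to composition with $\beta$. So it comes from a section $\pi_0\to\pi$ of $\beta$. For constant $G$ cocycles are homomorphisms, so this section induces $s$.
\end{proof}

\end{document}
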